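\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\kk}{\mathsf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\DD}{\mathbb D}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
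\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Optimal uniform Artin-Rees bounds for syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian ring that is local, or quasi-excellent of finite dimension. We find an integer $h$ such that
$I^{n+h}F_i\cap\im\partial_{i+1}\subseteq I^n\im\partial_{i+1}$
for every free resolution $(F_\bullet,\partial_\bullet)$, every ideal $I$, every $n$, and every $i$ at least the analytic spread of $I$. There is no proper ideal for which this range of $i$ can be enlarged. When $R$ is a Cohen-Macaulay local ring of dimension $d\ge1$ and multiplicity $e$, one can take $h=d+e-2$, and this value is optimal for all $d\ge 1$ and $e\ge2$. The explicit bound comes from an estimate for the canonical module of an arbitrary blow-up, valid in every characteristic.
\end{abstract}

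\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring. A constant that is first produced for one ideal or one module can often be chosen to serve an infinite family. One then wants to know how large the family can be, and how large the constant must be. This paper treats both questions for the Artin-Rees numbers of syzygies.

Given an ideal $I$ and finitely generated modules $A\subseteq B$, the Artin-Rees Lemma provides an integer $h$ such that
\begin{equation}\label{AR}
I^{n+h}B\cap A\subseteq I^nA\qquad\text{for all } n\ge1.
\end{equation}
The dependence of $h$ on $I$ was first studied for maximal ideals, by Eisenbud and Hochster \cite{EHo} and later by Duncan and O'Carroll \cite{DO}. Huneke \cite{Hun} proved that $h$ can be chosen independently of $I$ for large classes of rings, including all local rings. Ma, McDonald, R.G., and Schwede \cite{MMRS} recently proved his conjecture that the same holds in every quasi-excellent ring of finite dimension.

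Eisenbud and Huneke \cite[Question B]{EHu} asked whether, for a fixed ideal in a local ring, one $h$ serves all the inclusions $\im\partial_{i+1}\subseteq F_i$ in a free resolution. They proved this in a special case, and Striuli \cite{Str} treated rings of dimension at most two. Aberbach, Hosry, and Striuli \cite{AHS} settled the question with a much stronger theorem. To state it we use the following terminology.

\begin{dfn}\label{bound}
Let $h,i\ge0$. We call $h$ a \emph{bound for $I$ at level $i$} if \eqref{AR} holds for all finitely generated modules $A\subseteq B$ such that $B/A$ is an $i$th syzygy.
\end{dfn}

Theorem 4.8 of \cite{AHS} says that in a local ring of dimension $d$ a single integer is a bound at level $d$ for all ideals. Its proof gives no value for that integer. For arbitrary Noetherian rings, Ganapathy and Sane \cite{GS} obtained a version for a fixed ideal and module in which $n+h$ is replaced by a polynomial in $n$.

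For a proper ideal $I$, let $\ell(I)$ be the largest of the analytic spreads of the ideals $I_\p$, for primes $\p\supseteq I$. It is at most $\dim R$, and at most the number of generators of $I$.

\begin{mainthm}\label{main}
Let $R$ be a Noetherian ring, and let $I$ range over its proper ideals.
\begin{enumerate}
\item If $R$ is local, or quasi-excellent of finite dimension, there is one integer $h$ that is a bound for every $I$ at level $\ell(I)$.
\item If $R$ is Cohen-Macaulay and local of multiplicity $e$, then
\[
\max\{\ell(I),1\}+e-2
\]
is a bound for $I$ at level $\ell(I)$. In particular, if $d=\dim R\ge1$, then $d+e-2$ is a bound for all ideals at level $d$.
\item For any $R$, the ideal $I$ has a bound at level $i$ if and only if $i\ge\ell(I)$.
\item For all $d\ge1$ and $e\ge2$ there is a complete hypersurface ring of dimension $d$ and multiplicity $e$ with an ideal for which $d+e-3$ is not a bound at any level.
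\end{enumerate}
\end{mainthm}

Part (1) extends the theorem of \cite{AHS} beyond local rings and lowers the level from $d$ to $\ell(I)$. By (3), this is the exact level for each individual ideal. Parts (2) and (4) give the best constant in terms of dimension and multiplicity for Cohen-Macaulay rings. Without that hypothesis no such constant exists (Example \ref{nonCM}), and we do not give an explicit bound in that case.

The proof of (2) also yields a theorem of Brian\c con-Skoda type. In a Cohen-Macaulay local ring of multiplicity $e$, an ideal $J$ with $r\ge1$ generators satisfies
\[
(\overline J)^{\,n+r+e-2}\subseteq J^n\qquad\text{for all }n\ge1.
\]
For $e=1$ this follows from the theorem of Lipman and Sathaye \cite{LS}. The closest effective results that we know of restrict the singularities, for instance to pseudo-rational, Du Bois or $F$-pure rings \cite{LT,MMRS,WZ}; see also \cite{LP} for Artin-Rees numbers of principal ideals.

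Our method is to factor the surjection $R/I^{n+h}\to R/I^n$, locally and in the derived category, through a free complex of length $\ell(I)$. As in \cite{AHS}, we pass to a reduction of $I$ and use the Eagon-Northcott complex, but we do not need Koszul annihilating sequences. The exact subcomplex used in Proposition \ref{CMfactor} is taken from \cite{MMRS}, and the case $e=1$ of (2) follows readily from that paper. The main new ingredient is Theorem \ref{conductor}, which replaces the splitting hypotheses of \cite{MMRS} by an estimate in terms of the multiplicity. Its proof is modeled on the use of quadratic transforms by Lipman and Teissier \cite{LT} to show that regular rings are pseudo-rational.

Section 2 contains the estimate for canonical modules, and Section 3 constructs the factorizations. Section 4 gives the lower bounds. In Section 5 we prove the Main Theorem and derive two corollaries.

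\section{Canonical modules of blow-ups}

In this section we show that, on the blow-up of any ideal $I$, the sections of $I^{e-1}\omega$ have no poles. We treat the maximal ideal first and then argue by induction. We write $e(A)$ for the multiplicity of a local ring $A$, and $Q(A)$ for its total ring of fractions.

\begin{ipg}\label{setup}
Call a local ring $A$ \emph{admissible} if it is excellent and equidimensional, has no embedded primes, and has a dualizing complex. Fix such a complex $\DD_A$, shifted so that its localizations at the minimal primes are concentrated in degree $0$. Set $\omega_A=H^0(\DD_A)$.

Let $\pi\colon Y\to\Spec A$ be the blow-up of an ideal $\fa$. Set $\cO_Y(k)=\fa^k\cO_Y$, $\DD_Y=\pi^!\DD_A$ and $\omega_Y=H^0(\DD_Y)$. The scheme $Y$ has no embedded points. Its generic points are the minimal primes of $A$ not containing $\fa$, with the same local rings. We use the following facts from duality theory \cite[Chapters V--VII]{Har}, along with the compatibility of $\pi^!$ and duality with localization and composition.
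\begin{enumerate}
\item[(a)] The complex $\DD_Y$ is dualizing. Its codimension function vanishes at the generic points, so it is $y\mapsto\dim\cO_{Y,y}$. Hence each $\cO_{Y,y}$ is admissible, with dualizing complex $\DD_{Y,y}$. Moreover, $\DD_Y$ is represented by a complex whose term in degree $p$ is the sum of the injective hulls of the residue fields at the points of codimension $p$. Thus $\omega_{Y,y}\subseteq\omega_A\otimes_AQ(\cO_{Y,y})$, and a rational section lies in $\omega_Y$ if it does so at every point of codimension one.
\item[(b)] For a bounded above complex $\mathcal F$ with coherent cohomology, morphisms $\mathcal F\to\DD_Y$ in $D(Y)$ correspond to morphisms $\RG(Y,\mathcal F)\to\DD_A$ in $D(A)$.
\item[(c)] If $\dim A=1$ and $A\subseteq A'\subseteq Q(A)$ is a finite extension, then $\omega_{A'}=\Hom_A(A',\omega_A)$ is contained in $\omega_A$, as submodules of $\omega_A\otimes_AQ(A)$.
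\end{enumerate}
An inclusion such as $\fb\,\omega_A\subseteq\omega_{Y,y}$ always refers to images in $\omega_A\otimes_AQ(\cO_{Y,y})$.
\end{ipg}

\begin{ipg}\label{mult}
If $(A,\m)$ is excellent and equidimensional, then $e(A_\p)\le e(A)$ for every prime $\p$, by \cite[(40.1)]{Nag}. If $A$ is admissible and $y$ is a point of the closed fiber of the blow-up $Y$ of $\m$, then also $e(\cO_{Y,y})\le e(A)$. This inequality is classical, and we recall the reason. The ring $G=\operatorname{gr}_\m(A)$ is equidimensional, since $A$ is equidimensional and universally catenary. Let $P$ be the homogeneous prime of $G$ corresponding to $y$, and let $x$ generate $\m\cO_{Y,y}$. Then
\[
e(\cO_{Y,y})\le e(\cO_{Y,y}/(x))=e(G_P)\le e(G_{G_+})=e(A).
\]
\end{ipg}

\begin{lem}\label{maxideal}
Let $(A,\m)$ be admissible of dimension $s\ge1$, let $e\ge e(A)$, and let $Y$ be the blow-up of $\m$. Then $\m^{e-1}\omega_A\subseteq\omega_{Y,y}$ for all $y\in Y$.
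\end{lem}

\begin{proof}
We first recall a known bound on the $a$-invariant (cf.\ \cite{Hoa}). If $G$ is a standard graded algebra over a field, of dimension $s\ge1$ and multiplicity at most $e$, then
\begin{equation}\label{ainv}
H^s_{G_+}(G)_k=0\qquad\text{for }k\ge e-s.
\end{equation}
To see this, we may assume that the field is infinite and, after factoring out $H^0_{G_+}(G)$, that $G$ has a linear nonzerodivisor $x$. If $s=1$, the Hilbert function of $G$ increases strictly until it reaches the multiplicity, and the dimension of $H^1_{G_+}(G)_k$ is the difference between the two. This gives \eqref{ainv}. If $s\ge2$ and $k\ge e-s$, then $H^{s-1}_{G_+}(G/xG)_{k+1}=0$ by induction, so $x$ embeds $H^s_{G_+}(G)_k$ in $H^s_{G_+}(G)_{k+1}$. These modules vanish for large $k$, and \eqref{ainv} follows.

Now let $\cR=A[\m t]$ and $G=\operatorname{gr}_\m(A)$. The sequences
\[
0\to\cR_+(1)\to\cR\to G\to0\quad\text{and}\quad 0\to\cR_+\to\cR\to A\to0
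\]
give, for $k\ge0$, an exact sequence
\[
H^s_{\cR_+}(\cR)_{k+1}\to H^s_{\cR_+}(\cR)_k\to H^s_{G_+}(G)_k.
\]
The middle term vanishes for large $k$. By \eqref{ainv} and descending induction, it vanishes for all $k\ge e-1$.

Put $N=\RG_{\cR_+}(\cR)_{e-1}$, so that $H^s(N)=0$ and there is an exact triangle
\[
N\to\m^{e-1}\to\RG(Y,\cO_Y(e-1))\to N[1].
\]
The cohomology of $N$ is finitely generated and vanishes on the punctured spectrum, so it has finite length. With $E$ the injective hull of $A/\m$, we have $\RG_\m(\DD_A)\simeq E[-s]$, and therefore
\[
\Hom_{D(A)}(N,\DD_A)\cong\Hom_A(H^s(N),E)=0.
\]
Hence, for $w\in\omega_A$, the map $\m^{e-1}\to\omega_A\to\DD_A$ given by multiplication by $w$ extends to $\RG(Y,\cO_Y(e-1))$. By \ref{setup}(b), the extension corresponds to a map of sheaves $\m^{e-1}\cO_Y\to\omega_Y$. At the generic points of $Y$ this map is multiplication by $w$, which proves the lemma.
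\end{proof}

The induction below rests on a balance. Blowing up $\m$ costs a factor $\m^{e-1}$, and dividing $I$ by $\m$ on the blow-up recovers exactly that factor.

\begin{thm}\label{conductor}
Let $A$ be admissible, let $e\ge e(A)$, and let $X$ be the blow-up of an ideal $I\subseteq A$. Then $I^{e-1}\omega_A\subseteq\omega_{X,\eta}$ for every $\eta\in X$.
\end{thm}

\begin{proof}
By \ref{setup}(a), we may assume that $B=\cO_{X,\eta}$ has dimension one. We use induction on $\lambda=\length(B/IB)$, for all $A$, $I$ and $\eta$ at once. By \ref{mult}, we may localize $A$ and assume that $\eta$ lies over its maximal ideal $\m$. If $\lambda=0$, then $I=A$ and there is nothing to prove. So assume that $I\subseteq\m$. Since $X$ is not empty, $\dim A\ge1$.

Let $Y$ be the blow-up of $\m$, and let $X'$ be the blow-up of $\m I$. Then $X'$ is both the blow-up of $Y$ along $I\cO_Y$ and the blow-up of $X$ along $\m\cO_X$. The ring $B$ has dimension one, and $\m B$ contains a nonzerodivisor $g$ that generates $IB$. Hence $X'\times_X\Spec B=\Spec B'$ for a finite extension $B\subseteq B'\subseteq Q(B)$. By \ref{setup}(c), it suffices to show that $I^{e-1}\omega_A\subseteq\omega_{B_1}$ for each localization $B_1$ of $B'$ at a maximal ideal.

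The ring $B_1$ is the local ring of $X'$ at a point of codimension one. Let $y\in Y$ be the image of this point, and put $A_1=\cO_{Y,y}$. Then $A_1$ is admissible, and $e(A_1)\le e$ by \ref{mult}. Write $\m A_1=xA_1$. Because $I\subseteq\m$, we have $IA_1=xI_1$ for an ideal $I_1\subseteq A_1$, and $B_1$ is a local ring of the blow-up of $I_1$.

The element $x$ is a nonzerodivisor in the maximal ideal of $B_1$, and $B'/B$ has finite length. Thus
\[
\length(B_1/I_1B_1)<\length(B_1/gB_1)\le\length_B(B'/gB')=\length(B/gB)=\lambda.
\]
The induction hypothesis gives $I_1^{e-1}\omega_{A_1}\subseteq\omega_{B_1}$, and Lemma \ref{maxideal} gives $x^{e-1}\omega_A\subseteq\omega_{A_1}$. Therefore
\[
I^{e-1}\omega_A\subseteq I_1^{e-1}x^{e-1}\omega_A\subseteq I_1^{e-1}\omega_{A_1}\subseteq\omega_{B_1}.\qedhere
\]
\end{proof}

For a Cohen-Macaulay ring, the canonical module can be removed from the statement.

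\begin{cor}\label{trace}
Let $R$ be a complete Cohen-Macaulay local ring of multiplicity $e$, and let $X$ be the blow-up of an ideal $I$ that is not nilpotent. There is a morphism
\[
\tau\colon\RG(X,\cO_X(e-1))\to R
\]
in $D(R)$ whose composite with the natural map $I^{e-1}\to\RG(X,\cO_X(e-1))$ is the inclusion.
\end{cor}

\begin{proof}
The ring $R$ is admissible and $\DD_R\simeq\omega_R$. By Theorem \ref{conductor}, multiplication defines a map
\[
\omega_R\lotimes_R\cO_X(e-1)\to\omega_R\otimes_R\cO_X(e-1)\to\omega_X\to\DD_X.
\]
By \ref{setup}(b) and the projection formula, it corresponds to a morphism
$\omega_R\lotimes_R\RG(X,\cO_X(e-1))\to\omega_R$. Let $\tau$ be the adjoint morphism to $\mathbf R\!\Hom_R(\omega_R,\omega_R)\simeq R$.

Since $R$ has no embedded primes, it is enough to compare the resulting map $I^{e-1}\to R$ with the inclusion at each minimal prime $\p$. If $I\not\subseteq\p$, both localize to the identity, by construction. Suppose that $I\subseteq\p$. As $I$ is not nilpotent, $R$ has another minimal prime, and the associativity formula for $e$ gives $\length R_\p\le e-1$. Then $I^{e-1}R_\p=0$, and the two maps agree again.
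\end{proof}

\section{Uniform vanishing of maps on homology}

We now restate Definition \ref{bound} in terms of $\Tor$, and prove two factorization results. The first is explicit and requires a Cohen-Macaulay ring. The second applies to any Noetherian ring.

\begin{ipg}\label{formal}
The integer $h$ is a bound for $I$ at level $i$ if and only if
\begin{equation}\label{tor}
\Tor^R_{i+1}(R/I^{n+h},M)\to\Tor^R_{i+1}(R/I^n,M)\quad\text{is zero}
\end{equation}
for all $n\ge1$ and all $R$-modules $M$.

Indeed, by passing to direct limits it suffices to test \eqref{tor} on finitely generated $M$. For a resolution $(F_\bullet,\partial_\bullet)$ of such an $M$ by finitely generated free modules,
\begin{equation}\label{toriso}
\Tor^R_{i+1}(R/I^n,M)\cong\frac{I^nF_i\cap\im\partial_{i+1}}{I^n\im\partial_{i+1}},
\end{equation}
naturally in $n$, so a bound implies \eqref{tor}. Conversely, if $B/A$ is an $i$th syzygy of $M$, then $\Tor^R_{i+1}(R/I^n,M)\cong\Tor_1^R(R/I^n,B/A)$ maps naturally onto $(I^nB\cap A)/I^nA$. So \eqref{tor} implies \eqref{AR}.

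We record three consequences.
\begin{enumerate}
\item[(a)] A bound at level $i$ is a bound at every higher level, and so is every larger integer.
\item[(b)] Bounds ascend along flat ring maps, descend along faithfully flat ones, and can be checked after localizing at the primes that contain $I$.
\item[(c)] Suppose that for each $n\ge1$ the surjection $R/I^{n+h}\to R/I^n$ factors in $D(R)$ through a complex of free modules in homological degrees $0,\dots,r$. Then $h$ is a bound for $I$ at level $r$.
\end{enumerate}
\end{ipg}

\begin{ipg}\label{L}
For $n\ge 1$, let $L^n$ be the Eagon-Northcott resolution \cite{EN} of $\mathbb Z[T]/(T)^n$ over $\mathbb Z[T]=\mathbb Z[T_1,\dots,T_r]$. It has length $r$ and $L^n_0=\mathbb Z[T]$. The entries of its first differential are forms of degree $n$, and those of the other differentials are linear forms.

For a sequence $\ff=f_1,\dots,f_r$ in a ring $R$, let $L^n(\ff)$ be the complex obtained by the base change $T_j\mapsto f_j$. Then $H_0(L^n(\ff))=R/(\ff)^n$. All the homology is killed by $(\ff)^n$, so $L^n(\ff)$ is exact if $\ff$ generates the unit ideal.
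\end{ipg}

\begin{prp}\label{CMfactor}
Let $R$ be a complete Cohen-Macaulay local ring of multiplicity $e$. Let $J=(f_1,\dots,f_r)$, with $r\ge1$, be a reduction of a proper ideal $I$. Let $n\ge1$ and $N=n+r+e-2$. Then $I^N\subseteq J^n$, and the surjection $R/I^N\to R/J^n$ factors through $L^n(\ff)$ in $D(R)$.
\end{prp}

\begin{proof}
Write $L=L^n(\ff)$, and let $R\to L$ be the inclusion of the term of degree $0$. It suffices to show that the composite $I^N\to R\to L$ is zero in $D(R)$. For then $R\to L$ factors through $R/I^N$, and composing with $L\to H_0(L)=R/J^n$ gives a homomorphism $R/I^N\to R/J^n$ that sends $1$ to $1$.

If $I$ is nilpotent, then $I^e=0$, because $\length R_\p\le e$ for each minimal prime $\p$. Since $N\ge e$, we are done in this case.

Otherwise let $X$ be the blow-up of $I$. As $J$ is a reduction, $J\cO_X=I\cO_X=\cO_X(1)$. Following \cite[Section 2]{MMRS}, consider the subcomplex
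\[
0\to L_r\otimes\cO_X\to L_{r-1}\otimes\cO_X(1)\to\cdots\to L_1\otimes\cO_X(r-1)\to\cO_X(n+r-1)\to0
\]
of $L\otimes\cO_X$. On an affine open set where $g$ generates $\cO_X(1)$, it is isomorphic to $L^n(f_1/g,\dots,f_r/g)$, which is exact. The map $\cO_X(n+r-1)\to L\otimes\cO_X$ factors through this subcomplex, so it is zero in $D(X)$. After twisting by $\cO_X(e-1)$, we see that $\cO_X(N)\to L\otimes\cO_X(e-1)$ is zero. Hence the composite
\[
I^N\to\RG(X,\cO_X(N))\to L\otimes\RG(X,\cO_X(e-1))\xrightarrow{\,1\otimes\tau\,}L
\]
is zero, where $\tau$ is given by Corollary \ref{trace}. By that corollary, this composite is the map $I^N\to R\to L$.
\end{proof}

The use of a polynomial ring to control homology in the next proof is standard; compare \cite[Section 3]{GS}. The additional point is a change of variables, after which the modules involved no longer depend on $\ff$.

\begin{prp}\label{genfactor}
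Let $S$ be a Noetherian ring and let $J=(f_1,\dots,f_r)\subseteq I$ be ideals. Set $P=S[T_1,\dots,T_r]$ and $\fb=(T_1+f_1,\dots,T_r+f_r)P$. Let $(K_\bullet,\partial_\bullet)$ be the Koszul complex on $T_1,\dots,T_r$ over $P$. Suppose that $k,c\ge0$ satisfy, for all $n\ge1$,
\begin{enumerate}
\item $I^{n+k}\subseteq J^n$, and
\item $\fb^{n+c}K_{j-1}\cap\im\partial_j\subseteq\fb^n\im\partial_j$ for $1\le j\le r$.
\end{enumerate}
Then $k+rc$ is a bound for $I$ at level $r$.
\end{prp}

\begin{proof}
Lift the natural surjections over $\mathbb Z[T]$ to chain maps, and base change to obtain maps $L^{n+c}(\ff)\to L^n(\ff)$. The complex $L^n\otimes_{\mathbb Z[T]}P$ resolves $P/(T)^n$. Using the automorphism $T_j\mapsto T_j+f_j$ of $P$, we get isomorphisms
\[
H_j(L^n(\ff))\cong\Tor^P_j(P/(T)^n,P/(T-\ff))\cong\Tor^P_j(P/\fb^n,P/(T)),
\]
natural in $n$. Since $K_\bullet$ resolves $P/(T)$, condition (2) and \eqref{toriso} show that $L^{n+c}(\ff)\to L^n(\ff)$ is zero on $H_j$ for all $j\ge1$.

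Let $Z^n_j$ be the truncation of $L^n(\ff)$ that keeps the homology in degrees at least $j$. For $j\ge1$, the composite $Z_j^{n+c}\to Z_j^n\to H_j(L^n(\ff))[j]$ is determined by its effect on $H_j$, so it is zero. Thus $Z_j^{n+c}\to Z_j^n$ factors through $Z_{j+1}^n$. Since $Z^n_{r+1}=0$, applying this $r$ times shows that $Z_1^{n+rc}\to Z_1^n$ is zero.

From the triangle $Z_1^{n+rc}\to L^{n+rc}(\ff)\to S/J^{n+rc}\to{}$, it follows that $L^{n+rc}(\ff)\to L^n(\ff)$ factors through $S/J^{n+rc}$. With condition (1), we obtain morphisms
\[
S/I^{n+k+rc}\to S/J^{n+rc}\to L^n(\ff)\to S/J^n\to S/I^n.
\]
Their composite sends $1$ to $1$, so \ref{formal}(c) applies.
\end{proof}

To choose $k$ and $c$ uniformly we use the following result, which is the Main Application of \cite{MMRS} and extends \cite{Hun}.

\begin{ipg}\label{UAR}
Let $S$ be a quasi-excellent Noetherian ring of finite dimension. For finitely generated $S$-modules $A\subseteq B$, there is an $h$ such that \eqref{AR} holds for all ideals $I$. If $S$ is reduced, there is a $k$ such that $\overline{I^{n+k}}\subseteq I^n$ for all ideals $I$ and all $n$.
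\end{ipg}

The next lemma is \cite[Theorem 4.2]{AHS} when $S$ is complete local, and we follow the proof given there.

\begin{lem}\label{reductions}
Let $S$ be quasi-excellent of finite dimension. There is a $k$ such that $I^{n+k}\subseteq J^n$ for all $n\ge1$, whenever $J$ is a reduction of an ideal $I$ in a localization of $S$.
\end{lem}

\begin{proof}
Given $J\subseteq I$ in a localization, let $J_0$ and $I_0$ be their contractions to $S$. Then $J_0$ is a reduction of $I_0\cap\overline{J_0}$, and these two ideals localize to $J$ and $I$. So it is enough to treat ideals of $S$.

We use induction on the index of nilpotency of the nilradical. If $S$ is reduced, apply \ref{UAR} and the inclusion $I^n\subseteq\overline{J^n}$. Otherwise let $\n$ be the last nonzero power of the nilradical, so that $\n^2=0$. Let $a$ work for $S/\n$, and let $b$ be the integer given by \ref{UAR} for $\n\subseteq S$. Then
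\[
I^{n+2a+b}\subseteq J^{n+a+b}+(I^{n+a+b}\cap\n)\subseteq J^n+I^{n+a}\n\subseteq J^n+(J^n+\n)\n=J^n.\qedhere
\]
\end{proof}

\section{Lower bounds}

We first show that the level can never be taken below the analytic spread. We then give examples concerning the size of the bound.

\begin{thm}\label{threshold}
Let $I$ be a proper ideal in a Noetherian ring $R$, with $\ell=\ell(I)\ge1$. Then $I$ has no bound at level $\ell-1$.
\end{thm}

\begin{proof}
Suppose that $h$ is such a bound. By \ref{formal}(b), we may assume that $(R,\m)$ is complete local and that $I$ has analytic spread $\ell$. The closed fiber of the blow-up of $I$ has a component of dimension $\ell-1$. Let $B$ be the local ring of the blow-up at the generic point of this component. It is a localization of $R[I/g]\subseteq R_g$ for some $g\in I$, and $B/\m B$ is Artinian.

We claim that
\begin{equation}\label{kills}
g^h\Tor^R_{\ell-1}(B,M)=0\qquad\text{whenever }M_g=0.
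\end{equation}
The module $C=R_g/R[I/g]$ is the direct limit of the modules $R/I^n$ under multiplication by $g$, with $a\in R/I^n$ representing $a/g^n$. The surjections $R/I^{n+h}\to R/I^n$ induce multiplication by $g^h$ on $C$. Hence $g^h\Tor_\ell^R(C,M)=0$ by \eqref{tor}. If $M_g=0$, then $\Tor^R_\ell(C,M)\cong\Tor^R_{\ell-1}(R[I/g],M)$, and the claim follows by localization.

Let $\overline B$ be the quotient of $B$ by a minimal prime, and let $\overline R$ be the image of $R$ in $\overline B$. These domains have the same field of fractions, and $g\ne0$ in them. Put $\delta=\dim\overline R$. The residue field of $\overline B$ has transcendence degree $\ell-1$ over $R/\m$, so the dimension formula gives
\[
s:=\dim\overline B=\delta-\ell+1.
\]
By local duality there is a $z\in R$, nonzero in $\overline R$, that kills $H^q_\m(\overline R)$ for all $q<\delta$.

Tensor a flat resolution of $B$ over $R$ with the \v Cech complex of $\overline R$ on generators of $\m$, and let $H$ be the $s$th cohomology module of the result. The two spectral sequences of this double complex have terms
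\[
\Tor^R_p(B,H^q_\m(\overline R))\qquad\text{and}\qquad H^p_\m(\Tor^R_q(B,\overline R)).
\]
In the first, the terms that contribute to $H$ have $q-p=s$ and $q\le\delta$. Those with $q<\delta$ are killed by $z$. The one with $q=\delta$ has $p=\ell-1$, so it is killed by $g^h$, by \eqref{kills}. Thus a power of $gz$ kills $H$.

For the second, note that $B_g$ is a localization of $R$. Hence the modules $\Tor_q^R(B,\overline R)$ for $q\ge1$, and the kernel of $B\otimes_R\overline R\to\overline B$, vanish when $g$ is inverted. Each is finitely generated over $B$, so each is killed by a power of $g$. It follows that a power of $g$ kills the cokernel of
\[
H\to H^s_\m(B\otimes_R\overline R)\to H^s_\m(\overline B).
\]
So a power of $gz$ kills $H^s_\m(\overline B)$.

However, $\m\overline B$ is primary to the maximal ideal of the $s$-dimensional local domain $\overline B$. Therefore $H^s_\m(\overline B)\ne0$, and every nonzero element of $\overline B$ acts surjectively on it. This is a contradiction.
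\end{proof}

In the examples, $\kk$ is any field.

\begin{exa}\label{sharp}
Let $d\ge1$ and $e\ge2$. Put $y=x_1\cdots x_d$ and
\[
R=\kk[[x_1,\dots,x_d,w]]/(w^{e-1}(w-y)),\qquad I=(x_1^d,\dots,x_d^d,w).
\]
The ring $R$ has dimension $d$ and multiplicity $e$. Let $u=w^{e-2}(w-y)$. Then $(0:u)=wR$ and $(0:w)=uR$, so $R/uR$ is an $i$th syzygy for every $i$. Since $w^{e-1}y=w^e$ and $y^d\in I^d$, we have
\[
uy^{d-1}=w^{d+e-2}-w^{e-2}y^d\in I^{d+e-2}\cap uR.
\]
If this element were in $I\cdot uR$, then $y^{d-1}$ would lie in $I+(0:u)=I$. But $y^{d-1}$ is nonzero in $R/I=\kk[[x_1,\dots,x_d]]/(x_1^d,\dots,x_d^d)$. Thus \eqref{AR} fails for $uR\subseteq R$ with $n=1$ and $h=d+e-3$.
\end{exa}

\begin{exa}\label{regular}
The bound $\ell+e-2$ at level $\ell$ is also sharp when $e=1$. Let $\ell\ge2$, $y=x_1\cdots x_\ell$, and
\[
R=\kk[[x_1,\dots,x_\ell,z]],\qquad I=(x_1^\ell,\dots,x_\ell^\ell,yz).
\]
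The first $\ell$ generators form a reduction, so $\ell(I)=\ell$. The \v Cech complex is a flat resolution of $E=H^{\ell+1}_\m(R)$, whence $\Tor^R_{\ell+1}(-,E)\cong H^0_\m(-)$. The element $y^{\ell-1}$ lies in $H^0_\m(R/I^{\ell-1})$ and is nonzero in $R/I$. By \eqref{tor}, $\ell-2$ is not a bound at level $\ell$.
\end{exa}

\begin{exa}\label{nonCM}
For $a\ge1$, the ring $R=\kk[[x,y]]/(y^2,x^ay)$ has dimension one and multiplicity one. Let $I=(x)$ and $A=(x^a,y)$. Then $R/A\cong yR$ is a first syzygy, and $x^a$ lies in $I^a\cap A$ but not in $IA$. Every bound for $I$ at level $1$ is therefore at least $a$.
\end{exa}

\section{Proof of the Main Theorem}

For a prime $\p$ of $R$, write $R(\p)=R[t]_{\p R[t]}$. This ring is faithfully flat over $R_\p$ and has an infinite residue field. If $I\subseteq\p$, then $IR(\p)$ has a reduction generated by $\ell(I_\p)$ elements \cite[Chapter 8]{SH}. Analytic spread is unchanged by flat local extensions, so $\ell(I)$ is unchanged by faithfully flat extensions of Noetherian rings.

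We prove part (1) under a slightly weaker hypothesis. It holds for local rings, by completion, and likewise for rings essentially of finite type over a local ring.

\begin{thm}\label{general}
Let $R$ be a Noetherian ring with a faithfully flat extension that is quasi-excellent of finite dimension. There is an integer $h$ that is a bound for every proper ideal $I$ at level $\ell(I)$.
\end{thm}

\begin{proof}
By \ref{formal}(b), we may assume that $R$ is quasi-excellent of dimension $d<\infty$. Polynomial rings over $R$ are then quasi-excellent of finite dimension. Let $k$ be given by Lemma \ref{reductions} for $S=R[t]$.

For $1\le j\le r\le d$, consider the inclusion $\im\partial_j\subseteq K_{j-1}$ in the Koszul complex on $T_1,\dots,T_r$ over $S[T_1,\dots,T_r]$. There are finitely many such inclusions. By \ref{UAR}, one integer $c$ satisfies \eqref{AR} for all of them and for all ideals. The same $c$ works after any localization, since every ideal of a localization is extended.

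Now let $I\subseteq\p$, and choose a reduction of $IR(\p)$ with $r=\ell(I_\p)\le d$ generators. Both conditions of Proposition \ref{genfactor} hold over $R(\p)$ with these values of $k$ and $c$. Hence $k+rc$ is a bound for $IR(\p)$ at level $r$. By \ref{formal}(a) and (b), $h=k+dc$ is a bound for $I$ at level $\ell(I)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Theorem \ref{general}, and part (4) is Example \ref{sharp}.

For (2), replace $R$ by the completion of $R(\m)$. This preserves the Cohen-Macaulay property, the multiplicity, and $\ell=\ell(I)$. If $\ell\ge1$, choose a reduction $J=(f_1,\dots,f_\ell)$ of $I$. By Proposition \ref{CMfactor}, the surjection $R/I^{n+\ell+e-2}\to R/J^n\to R/I^n$ factors through $L^n(\ff)$, so \ref{formal}(c) applies. If $\ell=0$, then $I$ is nilpotent and $I^e=0$. In that case $R/I^{n+e-1}=R$ is free for $n\ge1$, so $e-1$ is a bound at level $0$. The last assertion of (2) follows from \ref{formal}(a).

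For (3), Theorem \ref{threshold} and \ref{formal}(a) show that there is no bound below level $\ell(I)$. To find one at level $\ell(I)$, let $S=R[t]$ and let $\p\supseteq I$. A minimal reduction of $IR(\p)$ spreads out: for some $s\in S\setminus\p S$, the ideal $IS_s$ has a reduction with at most $\ell(I)$ generators. Over $S_s$, condition (1) of Proposition \ref{genfactor} holds for some $k$ by the definition of a reduction, and condition (2) holds for some $c$ by the ordinary Artin-Rees Lemma. So $IS_s$ has a bound $h_s$ at level $\ell(I)$.

If $\q$ is a prime of $R$ with $s\notin\q S$, then $R(\q)$ is a localization of $S_s$, and so $h_s$ is a bound for $I_\q$ at that level. These primes $\q$ form an open neighborhood of $\p$. Finitely many such neighborhoods cover $V(I)$, and the largest of the corresponding integers $h_s$ is a bound for $I$.
\end{proof}

The first corollary answers Question B of \cite{EHu} over every Noetherian ring. For local rings and a fixed ideal it is \cite[Corollary 4.9]{AHS}.

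\begin{cor}
Let $R$ be a Noetherian ring, let $I$ be an ideal, and let $(F_\bullet,\partial_\bullet)$ be a resolution of a module by finitely generated free modules. There is an $h$ such that
\[
I^{n+h}F_i\cap\im\partial_{i+1}\subseteq I^n\im\partial_{i+1}\qquad\text{for all }i\ge0\text{ and }n\ge1.
\]
If $R$ is as in Theorem \ref{general}, then $h$ can be chosen independently of $I$.
\end{cor}

\begin{proof}
We may assume that $I$ is proper. Part (3) of the Main Theorem covers all $i\ge\ell(I)$, and the Artin-Rees Lemma covers the finitely many remaining $i$. For the last assertion, pass to the quasi-excellent extension, of dimension $d$ say. Then use Theorem \ref{general} for $i\ge d$, and \ref{UAR} for $i<d$.
\end{proof}

The second corollary is the containment announced in the introduction.

\begin{cor}
Let $R$ be a Cohen-Macaulay local ring of multiplicity $e$, and let $J$ be an ideal generated by $r\ge1$ elements. Then $(\overline J)^{\,n+r+e-2}\subseteq J^n$ for all $n\ge1$.
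\end{cor}

\begin{proof}
We may assume that $J$ is proper. Apply Proposition \ref{CMfactor} to the reduction $J\widehat R$ of $\overline J\widehat R$, and contract to $R$.
\end{proof}

\end{document}
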